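\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ta}{\tilde\alpha}
\newcommand{\Ga}{\mathrm{Gal}}
\newcommand{\SL}{\mathrm{SL}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Thin groups weakly commensurable to lattices]{Thin subgroups weakly commensurable to lattices of higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Prasad and Rapinchuk showed in \cite{PR} that the eigenvalues of the elements of a lattice in a simple group decide whether it is arithmetic. In the arithmetic case they also determine its commensurability class up to finitely many possibilities. The same paper asks whether, in higher rank, eigenvalues decide if a discrete group is a lattice at all. We prove that they do not. This holds for every lattice in a simple group over $\C$ or over a $p$-adic field, and for every lattice in several families of real groups. For a different reason it also holds for $\mathrm{Sp}_4(\Z)$ and for all lattices in the split real group of type $G_2$.

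\vskip2mm

We first recall the relation introduced in \cite{PR}. Let $G$ be a connected semi-simple group over a field $F$.

\vskip2mm

\noindent {\bf Definitions. 1.} Semi-simple elements $\gamma_1,\gamma_2\in G(F)$ are {\it weakly commensurable} if $\chi_1(\gamma_1)=\chi_2(\gamma_2)\neq 1$ for some characters $\chi_i$ of maximal $F$-tori $T_i\ni\gamma_i$.

{\bf 2.} Two subgroups of $G(F)$ are {\it weakly commensurable} if each semi-simple element of infinite order in either one is weakly commensurable to such an element in the other.

\vskip2mm

\noindent {\bf Question} (\cite{PR}, Remark 5.5). {\it Let $\Gamma$ be an irreducible lattice in a real semi-simple Lie group of real rank $>1$. Must a discrete subgroup weakly commensurable to $\Gamma$ be a lattice?}

\vskip2mm

In rank one, counterexamples come from subgroups generated by powers of all the elements of $\Gamma$. As explained in {\it loc.\,cit.}, such subgroups have finite index when $\Gamma$ is boundedly generated. Our subgroups are generated by powers of suitable {\it conjugates}.

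\vskip3mm

\noindent {\bf Theorem A.} {\it Let $F$ be a local field of characteristic zero, and let $G$ be a connected absolutely almost simple $F$-group with $\mathrm{rk}_F\,G\geqslant 2$. If $F=\R$, assume that the Lie algebra of $G(\R)$ is one of
\begin{equation}\label{E:list}
\begin{gathered}
\mathfrak{sl}_n(\HH),\ \ \mathfrak{su}(p,q),\ \ \mathfrak{sp}(p,q),\ \ \mathfrak{so}^*(2n),\ \ \mathfrak{so}(p,2)\ (p\geqslant 4),\\
\mathfrak{e}_{6(-14)},\ \ \mathfrak{e}_{6(-26)},\ \ \mathfrak{e}_{7(-25)}.
\end{gathered}
\end{equation}
Then every lattice $\Gamma$ in $G(F)$ has a Zariski-dense free subgroup $\Delta$ of infinite rank which contains a $\Gamma$-conjugate of a positive power of each semi-simple element of $\Gamma$ of infinite order. In particular, $\Delta$ is weakly commensurable to $\Gamma$ and is not a lattice.}

\vskip3mm

The list (\ref{E:list}) includes all nonsplit real forms of real rank two. For split real groups our construction cannot reach all the conjugacy classes (see Theorem D). In types $B_2$ and $G_2$, however, it is enough to reach half of them, because a maximal torus has an isogenous partner in which long and short roots are interchanged.

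\vskip3mm

\noindent {\bf Theorem B.} {\it Let $K\subset\R$ be a totally real number field, and let $G$ be a simply connected $K$-group of type $B_2=C_2$ or $G_2$. Assume that $G$ splits at the given real place and at all nonarchimedean places, and is anisotropic at the other real places. Then every subgroup $\Gamma$ of $G(\R)$ commensurable with $G(\cO_K)$ has a Zariski-dense free subgroup of infinite rank which is weakly commensurable to $\Gamma$. This applies to $\mathrm{Sp}_4(\Z)$ and to every lattice in the split real group of type $G_2$.}

\vskip3mm

In a product of split groups, a Galois automorphism can play the role of the isogeny.

\vskip3mm

\noindent {\bf Theorem C.} {\it Let $K$ be a totally real Galois extension of $\Q$ of degree $d\geqslant 2$, and let $\Gamma\subset\SL_2(\R)^d$ be the principal congruence subgroup of $\SL_2(\cO_K)$ of level $N\in\mathbb{N}$. Then $\Gamma$ has a free subgroup of infinite rank which is weakly commensurable to $\Gamma$.}

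\vskip3mm

The subgroups we construct do not act minimally on the Furstenberg boundary. The next result shows that, for split simple groups, this makes the types in Theorem B exceptional.

\vskip3mm

\noindent {\bf Theorem D.} {\it Let $G$ be a split adjoint simple $\R$-group of rank $\geqslant 2$ with a Borel $\R$-subgroup $B$. Let $\Gamma$ be a lattice in $G(\R)$, and let $\Delta$ be a Zariski-dense subgroup of $\Gamma$. Assume one of the following:

{\rm (a)} $\Delta$ contains a conjugate of a positive power of each semi-simple element of $\Gamma$;

{\rm (b)} $G$ is not of type $B_2$, $G_2$ or $F_4$, and $\Delta$ is weakly commensurable to $\Gamma$.

\noindent Then some finitely generated subgroup of $\Delta$ acts minimally on $G(\R)/B(\R)$.}

\vskip3mm

Dey and Hurtado ask whether, in higher rank, a finitely generated Zariski-dense discrete group acting minimally on the Furstenberg boundary must be a lattice (\cite{DH}, Question 1.1). By Theorem D, a positive answer would force every $\Delta$ as in (b) to have finite index in $\Gamma$.

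\vskip2mm

We now turn to geometry. For a Riemannian manifold $M$, let $L(M)$ be the set of lengths of its closed geodesics. As in \cite{PR}, call $M_1$ and $M_2$ {\it length-commensurable} if $\Q\cdot L(M_1)=\Q\cdot L(M_2)$. The following consequence of Theorems A and C uses no transcendental number theory.

\vskip3mm

\noindent {\bf Theorem \ref{T:geo}.} {\it Let $\Gamma$ be a torsion-free lattice as in Theorem A, with $F=\R$ or $\C$, or as in Theorem C. Then the locally symmetric space $\fX_\Gamma$ is length-commensurable to one of its infinite-sheeted covers.}

\vskip3mm

Our method goes back to the ping-pong argument of Tits \cite{Ti}. The idea of placing a representative of every conjugacy class in one free group was used by Gelander \cite{Ge} for convergence groups, and in particular in rank one. The closest earlier work is that of Gelander and Meiri \cite{GM}. They carried this idea to certain arithmetic groups of higher rank, showing that the congruence subgroup property does not imply invariable generation. A thin subgroup that meets every conjugacy class is weakly commensurable to the ambient group, so the first higher rank examples should be credited to them. What we add is a uniform argument for all the lattices in Theorem A, the two mechanisms for split groups in Theorems B and C, and the obstruction in Theorem D. For $\SL_3(\Z)$, the dynamical step in the proof of Theorem D appears in \cite{DH}.

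The scope of this paper is narrower than that of \cite{PR}. We make no progress on removing Schanuel's conjecture from its results, or on the commensurability of nonarithmetic isospectral manifolds. The Question itself remains open for finitely generated subgroups, and for many real groups, including $\SL_n(\R)$.

\vskip3mm

{\it Notations and conventions.} All fields have characteristic zero, and a local field carries a fixed absolute value. For a torus $T$, the character group is $X(T)$, and $\pi^*$ is the map on characters induced by a morphism $\pi$. References to \cite{PR} follow the numbering of the preprint. We use without comment that a lattice in an isotropic almost simple group is Zariski-dense, and that the higher rank lattices considered here are finitely generated \cite{Ma}. Hence a free subgroup of infinite rank in such a lattice has infinite index and is not a lattice.

\section{Preliminaries}\label{S:P}

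In \S\S\,2--4, $F$ is a local field and $G$ is a connected absolutely almost simple $F$-isotropic group with Lie algebra $\fg$. Let $S$ be a maximal $F$-split torus, $\Phi$ the relative root system, $\Pi$ a system of simple roots, and $\ta$ the highest root.

By (\cite{BT}, 7.2), there is an $F$-homomorphism $\SL_2\to G$ which restricts on the diagonal torus to the coroot $\ta^\vee\colon\mathrm{GL}_1\to S$. Its differential takes the standard nilpotent matrix to a nonzero $X\in\fg_{\ta}$. Define integers $n(\beta)$ by $\beta(\ta^\vee(t))=t^{n(\beta)}$. Then $n(\pm\ta)=\pm2$, and $|n(\beta)|\leqslant 1$ for all other roots. Set
$$
J=\{\beta\in\Pi \ \vert\ n(\beta)\neq0\}.
$$
Let $P$ and $P^-$ be the opposite parabolic subgroups containing $Z_G(S)$ which correspond to the roots with $n(\beta)\geqslant0$ and $n(\beta)\leqslant 0$, respectively. They are the normalizers of $\fg_{\ta}$ and $\fg_{-\ta}$.

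Put $m=\dim\fg_{\ta}$ and $V=\bigwedge^m\fg$. The Killing form induces a nondegenerate invariant symmetric bilinear form $(\ ,\ )$ on $V$. Choose $v^-$ spanning $\bigwedge^m\fg_{-\ta}$, and set
$$
v_j=X^jv^-/j!,\qquad v^+=v_{2m},\qquad v(t)=\exp(tX)v^-=\sum_j t^jv_j.
$$

\begin{lemma}\label{L:curve}
The vector $v_j$ has $S$-weight $(j-m)\ta$ and vanishes for $j>2m$, and $v^+$ spans $\bigwedge^m\fg_{\ta}$. After rescaling the form, we have
\begin{equation}\label{E:curve}
(v^\pm,v^\pm)=0,\qquad (v^+,v(t))=1,\qquad (v(s),v(t))=(t-s)^{2m}.
\end{equation}
\end{lemma}

\begin{proof}
The weights of $\ta^\vee$ on $V$ lie between $-2m$ and $2m$, and the two extreme weight spaces are the lines $\bigwedge^m\fg_{\pm\ta}$. So $v^-$ is a lowest weight vector for $\SL_2$, which gives $v^+\neq0$ and the first assertions. The form pairs opposite weight spaces perfectly and pairs all others trivially. We can therefore arrange that $(v^+,v^-)=1$. Now (\ref{E:curve}) follows, using $(v(s),v(t))=(v^-,v(t-s))$.
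\end{proof}

Let $\cX=F^\times\cdot G(F)v^+\subset V$. This cone consists of isotropic vectors and contains $v^-$ and all the $v(t)$. Fix a norm on $V$ with $|(u,w)|\leqslant\|u\|\,\|w\|$, and give $\mathrm{End}\,V$ the operator norm. For $x,y\in V$, write $y\otimes x$ for the operator $u\mapsto(x,u)\,y$. Its adjoint with respect to the form is $x\otimes y$, while the adjoint of $g\in G(F)$ is $g^{-1}$.

\begin{lemma}\label{L:approx}
Let $\Gamma$ be a lattice in $G(F)$. Let $U,U'$ be nonempty open subsets of $\cX$, and let $O$ be a nonempty Zariski-open subset of $G$. Then there exist $y\in U$, $x\in U'$, and sequences $g_k\in\Gamma\cap O$ and $\tau_k\in F^\times$, such that $\tau_kg_k\to y\otimes x$.
\end{lemma}

\begin{proof}
The sets
$$
A=\{p\in G(F)\ \vert\ pv^+\in F^\times U\},\qquad A'=\{p\in G(F)\ \vert\ pv^-\in F^\times U'\}
$$
are open and nonempty. They are right invariant under $P(F)$ and $P^-(F)$, respectively. Since the big cell $P(F)P^-(F)$ is dense in $G(F)$, it meets $A^{-1}A'$, and so there is a $p\in A\cap A'$. Choose $\lambda,\mu\in F^\times$ and a compact neighborhood $\Omega$ of $1$ with $\lambda\Omega^{-1}pv^+\subset U$ and $\mu\Omega^{-1}pv^-\subset U'$.

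Let $h=\ta^\vee(t)$ with $|t|>1$, so that $t^{-2mk}h^k\to v^+\otimes v^-$. Apply the Poincar\'e recurrence theorem to $php^{-1}$ acting on $G(F)/\Gamma$. For infinitely many $k$ we obtain $u_k,u_k'\in\Omega$ such that
$$
g_k:=u_k^{-1}ph^kp^{-1}u'_k\in\Gamma.
$$
Along a subsequence, $u_k\to u$ and $u'_k\to u'$. Then $\tau_kg_k\to y\otimes x$ for $\tau_k=\lambda\mu\, t^{-2mk}$, $y=\lambda u^{-1}pv^+$ and $x=\mu u'^{-1}pv^-$.

It remains to move $g_k$ into $O$. The function $b\mapsto(x,by)$ is not identically zero on $G$. So the $b\in\Gamma$ with $(x,by)\neq0$ form a Zariski-dense set. It follows that the closed subsets $\{g\in G\ \vert\ gbg\notin O\}$, for these $b$, have empty intersection, and then finitely many of them already do. Hence for one such $b$ we have $g_kbg_k\in O$ for infinitely many $k$. Since $\tau_k^2g_kbg_k\to(x,by)\,y\otimes x$, these elements serve, after rescaling.
\end{proof}

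\section{The free subgroup theorem}\label{S:F}

\noindent {\bf Definition.} An element $\gamma\in G(F)$ is {\it admissible} if there exist $v\in\cX$ and $\varepsilon>0$ such that
\begin{equation}\label{E:adm}
|(v,\gamma^nv)|\geqslant\varepsilon\|\gamma^n\|\quad\text{for all } n\in\Z\setminus\{0\}.
\end{equation}

Admissibility is preserved by conjugation in $G(F)$. An admissible element has infinite order, because $(v,v)=0$. It need not have a dominant eigenvalue on $V$. We also have
$$
|(x,\gamma^nx)-(v,\gamma^nv)|\leqslant\|x-v\|\,(\|x\|+\|v\|)\,\|\gamma^n\|.
$$
So (\ref{E:adm}) holds, with $\varepsilon/2$ in place of $\varepsilon$, for all vectors $x$ in a neighborhood of $v$.

\begin{thm}\label{T:free}
Let $\Gamma$ be a lattice in $G(F)$, and let $\gamma_1,\gamma_2,\ldots$ be an infinite sequence of admissible elements of $G(F)$. Then there exist $h_i\in\Gamma$ such that the elements $\delta_i=h_i\gamma_ih_i^{-1}$ freely generate a Zariski-dense subgroup $\Delta$. Moreover, $\Delta$ does not act minimally on $G(F)/P(F)$.
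\end{thm}

\begin{proof}
Choose $t_i\in F^\times$ with $|t_1|\leqslant1$ and $|t_{i+1}|\leqslant|t_i|/2$, and put $\eta_i=\frac14(|t_i|/2)^{2m}$. By (\ref{E:curve}),
$$
|(v(t_i),v(t_j))|\geqslant4\max(\eta_i,\eta_j)\quad\text{for } i\neq j.
$$
Pick $M$ such that $\|v^+\|\leqslant M$ and $\|v(t)\|\leqslant M-1$ whenever $|t|\leqslant1$. For $i\geqslant 1$, let $D_i$ be the open ball in $V$ with center $v(t_i)$ and radius $\eta_i/M$. Put $D_0=\{v^+\}$. All vectors in these sets have norm $\leqslant M$. For $i\geqslant 1$, $u\in D_i$ and $u'\in D_j$ with $j\geqslant0$, $j\neq i$, the triangle inequality gives
\begin{equation}\label{E:sep}
|(u,u')|\geqslant\eta_i\quad\text{and}\quad|(u,v^+)|\geqslant 1/2.
\end{equation}

We choose the $h_i$ inductively so that
\begin{equation}\label{E:pp}
\delta_i^n(D_j)\subset F^\times D_i\quad\text{for all } n\neq0 \text{ and all } j\geqslant0,\ j\neq i.
\end{equation}
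Let $H_{i-1}$ be the Zariski-closure of $\langle\delta_1,\ldots,\delta_{i-1}\rangle$, and let $C_i$ be the identity component of the Zariski-closure of $\langle\gamma_i\rangle$. If $H_{i-1}=G$, put $O=G$. Otherwise put $O=\{g\in G\ \vert\ gC_ig^{-1}\not\subset H_{i-1}\}$. This set is Zariski-open. It is nonempty because $\dim C_i>0$, so that the conjugates of $C_i$ generate $G$.

Let $U'\subset\cX$ be a nonempty open set on which (\ref{E:adm}) holds for $\gamma_i$, and let $U=D_i\cap\cX$. Take $x,y,g_k,\tau_k$ as in Lemma \ref{L:approx}. Passing to adjoints, we see that $\tau_kg_k^{-1}\to x\otimes y$. Therefore
$$
\bigl\|\tau_k^2\,g_k\gamma_i^ng_k^{-1}-(x,\gamma_i^nx)\,y\otimes y\bigr\|\leqslant\varepsilon_k\|\gamma_i^n\|\quad\text{for all } n,
$$
where $\varepsilon_k\to0$ and $\varepsilon_k$ does not depend on $n$. By (\ref{E:adm}), for $n\neq0$ the operator $g_k\gamma_i^ng_k^{-1}$ is then a nonzero multiple of $y\otimes y+R_{k,n}$, where $\sup_{n\neq0}\|R_{k,n}\|\to0$ as $k\to\infty$. For $u\in D_j$ with $j\neq i$, we have
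$$
(y\otimes y+R_{k,n})\,u=(y,u)\Bigl(y+\frac{R_{k,n}u}{(y,u)}\Bigr).
$$
By (\ref{E:sep}), the last fraction has norm at most $M\|R_{k,n}\|/\eta_i$. As $y$ lies in the open set $D_i$, we obtain (\ref{E:pp}) with $h_i=g_k$ for any sufficiently large $k$.

By (\ref{E:pp}), a nonempty reduced word $w$ in the $\delta_i$ takes $v^+$ into $F^\times D_i$ for some $i\geqslant1$. So (\ref{E:sep}) yields
$$
|(wv^+,v^+)|\geqslant\|wv^+\|/2M.
$$
Since $(v^+,v^+)=0$, this shows that $w\neq1$, so $\Delta$ is free on the $\delta_i$. It also shows that the line $Fv^+$ is isolated in its $\Delta$-orbit. As $G(F)/P(F)$ has no isolated points, that orbit is not dense.

Finally, our choice of $O$ ensures that $\dim H_i>\dim H_{i-1}$ as long as $H_{i-1}\neq G$. Hence $\Delta$ is Zariski-dense.
\end{proof}

\section{Proof of Theorem A}\label{S:A}

Let $\gamma\in G(F)$ be a semi-simple element that generates an unbounded subgroup, and let $T$ be a maximal $F$-torus containing it. Some positive power of $\gamma$ is the product of an element of the split part of $T$ and an element of the maximal compact subgroup of $T(F)$. So some positive power of $\gamma$ is $G(F)$-conjugate to a product $ak$, where

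\vskip1mm

\noindent $(*)$ {\it $a\in S(F)$, $|\beta(a)|\geqslant1$ for all $\beta\in\Pi$, $|\ta(a)|>1$, and $k$ lies in a compact subgroup $C$ of $G(F)$ that centralizes $a$.}

\vskip1mm

\noindent If $F=\R$, we may also assume that $a\in S(\R)^\circ$ and that $C$ is a compact connected abelian group. In that case we put
$$
\Theta(\gamma)=\{\beta\in\Pi\ \vert\ \beta(a)=1\}.
$$
This is a proper subset of $\Pi$ which does not depend on the choices made.

\begin{lemma}\label{L:crit}
Assume $(*)$, and suppose that $(v^-,cv^+)\neq0$ for all $c\in C$. Then a positive power of $ak$ is admissible.
\end{lemma}

\begin{proof}
Put $q=\ta(a)$ and $v=v(1)=\sum v_j$. We have $av_j=q^{j-m}v_j$, and $C$ centralizes $a$. The invariance of the form therefore gives $(v_i,cv_j)=0$ for $c\in C$ unless $i+j=2m$. So for $n>0$,
$$
(v,(ak)^nv)=\sum_{j=0}^{2m}q^{n(j-m)}(v_{2m-j},k^nv_j)=q^{nm}\bigl((v^-,k^nv^+)+O(|q|^{-n})\bigr).
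$$
By compactness of $C$, the numbers $|(v^-,k^nv^+)|$ are bounded away from zero. The form is symmetric, so $(v,(ak)^{-n}v)=(v,(ak)^nv)$.

On the other hand, $|q|^{-1}\leqslant|\beta(a)|\leqslant|q|$ for every root $\beta$, and $a$ is diagonalizable on $V$. Hence $\|(ak)^{\pm n}\|=O(|q|^{nm})$. Thus (\ref{E:adm}) holds for $ak$ whenever $|n|\geqslant n_0$, for some $n_0$, and $(ak)^{n_0}$ is admissible.
\end{proof}

\begin{prop}\label{P:adm}
Let $\gamma\in G(F)$ be a semi-simple element that generates an unbounded subgroup. A positive power of $\gamma$ is admissible in each of the following cases:

{\rm (i)} $F\neq\R$;

{\rm (ii)} $F=\R$ and $\Theta(\gamma)\cap J=\emptyset$;

{\rm (iii)} $F=\R$, $\mathrm{rk}_\R\,G\geqslant2$, and $\fg$ appears in {\rm(\ref{E:list})}.
\end{prop}

\begin{proof}
In each case we verify the hypothesis of Lemma \ref{L:crit}.

(i): If $F=\C$, then $\gamma$ is conjugate into $S(F)$, and we can take $C=\{1\}$. If $F$ is nonarchimedean, then passing to a further power puts $C$ inside any prescribed compact open subgroup. The hypothesis then holds because $(v^-,v^+)=1$.

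\vskip1mm

Now let $F=\R$. Put $\Theta=\Theta(\gamma)$, and let $L=Z_G(a)^\circ$ be the standard Levi subgroup with simple roots $\Theta$. Then $C\subset L(\R)$. We may replace $k$ and $C$ by their conjugates under any $l\in L(\R)$. Consider the flag manifold
$$
Y=L(\R)\cdot[v^+]=L(\R)/(L\cap P)(\R)\subset\mathbb{P}(V).
$$
If $C$ fixes a point $l[v^+]$ of $Y$, then $l^{-1}Cl$ preserves the line $\R v^+$, and the hypothesis holds for $l^{-1}Cl$.

(ii): Here $L\subset P$, so $Y$ is a single point.

(iii): We use the tables of restricted root multiplicities (\cite{He}, Ch.\,X, Table VI). For $\mathfrak{sl}_n(\HH)$ and $\mathfrak{e}_{6(-26)}$, the system $\Phi$ is of type $A_r$, and all multiplicities equal $4$ or $8$. In the other cases, $\Phi$ is of type $C_r$ or $BC_r$, with $\ta=2e_1$ and $J=\{e_1-e_2\}$. The roots $e_i\pm e_j$ have the following multiplicity $\nu$:
$$
\begin{array}{c|cccccc}
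\fg&\mathfrak{su}(p,q)&\mathfrak{sp}(p,q)&\mathfrak{so}^*(2n)&\mathfrak{e}_{6(-14)}&\mathfrak{e}_{7(-25)}&\mathfrak{so}(p,2)\\ \hline
\nu&2&4&4&6&8&p-2
\end{array}
$$
In these cases a connected component of $\Theta$ that meets $J$ cannot contain the last simple root, because $\Theta\neq\Pi$. So it generates a subsystem of type $A$ whose roots all have multiplicity $\nu$.

The dimension of a Bruhat cell of $Y$ is a sum of multiplicities of roots from the components of $\Theta$ that meet $J$. Unless $\fg=\mathfrak{so}(p,2)$, all the cells thus have even dimension, and $Y$ has positive Euler characteristic. A topological generator of $C$ acts on $Y$ by a map homotopic to the identity. By the Lefschetz theorem it has a fixed point, which is then fixed by $C$.

Finally, let $\fg=\mathfrak{so}(p,2)$ with $p\geqslant4$. By (ii) we may assume that $\Theta=J$. Then $Y$ is a sphere of dimension $p-2\geqslant2$, on which $L(\R)$ acts doubly transitively. It is the union of the $(L\cap P^-)(\R)$-orbit of $[v^+]$ and one further point $z$. Hence $(v^-,u)\neq0$ whenever $[u]\in Y\setminus\{z\}$. The orbits of $C$ are tori, so $C$ is not transitive on $Y$. We can therefore choose $l\in L(\R)$ with $lz\notin C\,l[v^+]$. Then $l^{-1}cl[v^+]\neq z$ for all $c\in C$, as required.
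\end{proof}

{\bf Proof of Theorem A.} The group $\Gamma$ is countable, and its semi-simple elements of infinite order form an infinite set. Each of them generates an unbounded subgroup, since $\Gamma$ is discrete. By Proposition \ref{P:adm}, each of them has an admissible power. Applying Theorem \ref{T:free} to the sequence of these powers, we obtain $\Delta\subset\Gamma$.

Let $\gamma\in\Gamma$ be semi-simple of infinite order, and let $h\gamma^nh^{-1}\in\Delta$ with $n\geqslant 1$. Choose a character $\chi$ of a maximal $F$-torus containing $\gamma$ such that $\chi(\gamma)$ is not a root of unity. Then $(n\chi)(\gamma)\neq1$ is the value at $h\gamma^nh^{-1}$ of a character of the conjugate torus. So the two elements are weakly commensurable. The condition in the other direction holds because $\Delta\subset\Gamma$. \hfill$\Box$

\section{Dual tori and the proofs of Theorems B and C}\label{S:B}

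Let $K$ and $G$ be as in Theorem B. The following proposition allows us to trade an element that is not covered by Proposition \ref{P:adm}(ii) for one that is.

\begin{prop}\label{P:dual}
For every maximal $K$-torus $T$ of $G$, there exist a maximal $K$-torus $T'$ of $G$ and a $K$-isogeny $\pi\colon T\to T'$ with the following property: $\pi^*$ takes the short roots of $T'$ to positive multiples of long roots of $T$, and the long roots of $T'$ to positive multiples of short roots of $T$.
\end{prop}

\begin{proof}
Let $\Psi$ be the root system of $G$ with respect to $T$, and let $W$ be its Weyl group. For our two types, $W=\mathrm{Aut}(\Psi)$. So the Galois action on $X(T)$ is a homomorphism $\rho\colon\Ga(\overline K/K)\to W$.

Let $E$ be $K$ or one of its completions, and let $T'=gTg^{-1}$ be a maximal $E$-torus of $G$, where $g\in G(\overline E)$. Conjugation by $g$ identifies $X(T')$ with $X(T)$, matching the roots. The Galois action on $X(T')$ then becomes a homomorphism $\Ga(\overline E/E)\to W$, whose conjugacy class we call the {\it type} of $T'$. We need two known facts.

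\vskip1mm

(1) {\it If $G$ is split over $E$, then every continuous homomorphism $\Ga(\overline E/E)\to W$ represents the type of a maximal $E$-torus} (Gille \cite{Gi}, Raghunathan \cite{Ra}).

\vskip1mm

(2) {\it Let $\rho'\colon\Ga(\overline K/K)\to W$ be a continuous homomorphism. Assume that, at each place $v$, its restriction to the decomposition group represents the type of a maximal $K_v$-torus of $G$. Assume also that the torus with character module $(X(T),\rho')$ is anisotropic at some place. Then $\rho'$ represents the type of a maximal $K$-torus of $G$.}

\vskip1mm

\noindent Fact (2) is (\cite{PR}, Theorem 9.2) with $T^0=T$. Indeed, the type of $gTg^{-1}$ is $\sigma\mapsto w_\sigma\rho(\sigma)$, where $w_\sigma\in W$ is the image of $g^{-1}\sigma(g)$. The map $(w_\sigma)\mapsto(w_\sigma\rho(\sigma))$ identifies $H^1(E,N_G(T)/T)$ with the set of conjugacy classes of continuous homomorphisms $\Ga(\overline E/E)\to W$.

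\vskip1mm

Let $\alpha$ and $\beta$ be the short and the long root in a basis of $\Psi$. Let $e=2$ in type $B_2$ and $e=3$ in type $G_2$. Define a linear automorphism $s$ of $X(T)\otimes\Q$ by
$$
s(\alpha)=\beta,\qquad s(\beta)=e\alpha.
$$
It is a similarity, and conjugation by it interchanges the two simple reflections. Hence $s$ normalizes $W$. It takes short roots to long roots, and long roots to $e$ times short roots. Put $\rho'=s^{-1}\rho s$.

We claim that $\rho'$ represents the type of a maximal $K$-torus $T'$. If $K=\Q$, then $G$ splits over every completion. By the Hasse principle (\cite{PlR}, Theorem 6.22) it splits over $\Q$, and (1) applies.

If $K\neq\Q$, then $G$ is anisotropic at some real place. At every such place $v$, the map $\rho$ sends complex conjugation to $-1$, and therefore so does $\rho'$. Thus the restriction of $\rho'$ represents the type of $T$ itself over $K_v$, and the corresponding torus is $K_v$-anisotropic. At all the other places $G$ is split, and (1) applies. The claim now follows from (2).

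Choose the identification $X(T')=X(T)$ so that the Galois action on $X(T')$ is exactly $\rho'$. Since $s\rho'=\rho s$, a positive integer multiple of $s$ is an injective homomorphism of Galois modules $X(T')\to X(T)$. This is $\pi^*$ for the required isogeny $\pi$.
\end{proof}

{\bf Proof of Theorem B.} Put $\Gamma_0=\Gamma\cap G(\cO_K)$. This is a lattice in $G(\R)$. We apply \S\S\,2--4 to $G$ over $\R$. Here $\Pi$ consists of two roots of different lengths, and $J$ consists of one of them.

Let $\mathcal A$ be the set of semi-simple elements $\gamma\in\Gamma_0$ of infinite order with $\Theta(\gamma)\neq J$. Since $\Theta(\gamma)\neq\Pi$, such elements satisfy $\Theta(\gamma)\cap J=\emptyset$. So by Proposition \ref{P:adm}(ii) they have admissible powers.

Let $\gamma\in\Gamma_0$ be semi-simple of infinite order with $\Theta(\gamma)=J$. Choose a maximal $K$-torus $T$ containing $\gamma$, and let $\pi\colon T\to T'$ be as in Proposition \ref{P:dual}. An isogeny takes arithmetic subgroups to arithmetic subgroups (\cite{PlR}, Theorem 4.1). Hence $\gamma'=\pi(\gamma)^r$ lies in $\Gamma_0$ for some $r\geqslant1$, and it has infinite order.

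The roots $\mu$ of $T$ with $|\mu(\gamma)|=1$ are the roots of the centralizer of the hyperbolic part of $\gamma$. They form a single pair $\pm\mu$, of the same length as the root in $J$. By the property of $\pi^*$, the roots $\mu'$ of $T'$ with $|\mu'(\gamma')|=1$ form a single pair of the other length. Consequently $\Theta(\gamma')=\Pi\setminus J$, and $\gamma'\in\mathcal A$. In particular $\mathcal A$ is nonempty, and hence infinite.

By Theorem \ref{T:free}, $\Gamma_0$ has a Zariski-dense free subgroup $\Delta$ of infinite rank which contains a conjugate of a positive power of every element of $\mathcal A$. As in the proof of Theorem A, every element of $\mathcal A$ is weakly commensurable to an element of $\Delta$. For $\gamma$ and $\gamma'$ as above, let $h\gamma'^nh^{-1}\in\Delta$ with $n\geqslant 1$, and choose $\chi\in X(T')$ such that $\chi(\gamma')$ is not a root of unity. Then
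$$
(nr\,\pi^*\chi)(\gamma)=\chi(\gamma'^n)\neq1,
$$
so $\gamma$ is weakly commensurable to $h\gamma'^nh^{-1}$.

Every element of $\Gamma$ has a positive power in $\Gamma_0$, and any character value at a power of an element is also a character value at the element itself. So $\Delta$ is weakly commensurable to $\Gamma$.

For the last assertion, let $\Gamma$ be a lattice in the split real group of type $G_2$. By Margulis' Arithmeticity Theorem (\cite{Ma}, Ch.\,IX), it is commensurable with $G(\cO_K)$ for a $K$-form $G$ which is anisotropic at all the other archimedean places. Such a form satisfies our hypotheses, because a group of type $G_2$ over a $p$-adic field is split (\cite{PlR}, Theorem 6.4). \hfill$\Box$

\vskip3mm

{\bf Proof of Theorem C.} View $K$ as a subfield of $\R$. The embedding of $\Gamma$ in $\SL_2(\R)^d$ is $\gamma\mapsto(\sigma(\gamma))_{\sigma\in\Ga(K/\Q)}$. The Galois group preserves $\Gamma$ and acts on it by permuting the factors.

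Now regard $\Gamma$ as a subgroup of $\SL_2(\R)$ through the identity embedding. It contains the lattice $\Gamma\cap\SL_2(\Z)$. By Proposition \ref{P:adm}(ii), each $\gamma\in\Gamma$ with $|\mathrm{tr}\,\gamma|>2$ has an admissible power. Theorem \ref{T:free} gives a free subgroup $\Delta\subset\Gamma$ of infinite rank which contains a conjugate of a positive power of each such $\gamma$.

Let $\gamma\in\Gamma$ be any semi-simple element of infinite order. Since $\Gamma$ is discrete in $\SL_2(\R)^d$, we have $|\mathrm{tr}\,\sigma(\gamma)|>2$ for some $\sigma$. So $\Delta$ contains a conjugate of a positive power of $\sigma(\gamma)$. As elements of $\SL_2(\R)^d$, $\gamma$ and $\sigma(\gamma)$ have the same eigenvalues, and the theorem follows. \hfill$\Box$

\section{Proof of Theorem D}\label{S:D}

By the Arithmeticity Theorem, we may assume that $G$ is defined over a totally real field $K\subset\R$ and is anisotropic at the other real places, and that $\Gamma$ is commensurable with $G(\cO_K)$. Let $S\subset B$ be a split maximal $\R$-torus, and let $\Pi$ be the corresponding system of simple roots.

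If $G$ is of type $D_{2n}$, call a subset of $\Pi$ {\it basic} if it is an orbit of the symmetry group of the Dynkin diagram. For all other types, call the one-element subsets basic. The basic subsets are proper, they cover $\Pi$, and each consists of mutually orthogonal roots.

\begin{lemma}\label{L:spiral}
For every basic subset $\Theta$, there is a $\delta\in\Delta$ which generates a Zariski-dense subgroup of a maximal torus and satisfies $\Theta(\delta)=\Theta$.
\end{lemma}

\begin{proof}
The derived group of the standard Levi subgroup $L_\Theta$ is an almost direct product of split groups of type $A_1$. Let $T_\Theta$ be a maximal $\R$-torus of $L_\Theta$ which meets each of these in an anisotropic torus. The split part of $T_\Theta$ is the connected center of $L_\Theta$.

By (\cite{PR}, Corollary 3.2), $T_\Theta$ is $G(\R)$-conjugate to a maximal $K$-torus $T$ such that the Galois group acts on $X(T)$ through a group containing the Weyl group. Then $T$ has no nontrivial proper $K$-subtori. So each element of $T(K)$ of infinite order generates a Zariski-dense subgroup of $T$.

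Moreover, $T$ is $K$-anisotropic, so $T(K)\cap\Gamma$ is cocompact in $T(\R)$ (\cite{PlR}, Theorem 4.11). The hyperbolic parts of its elements therefore form a lattice in the identity component of the split part of $T(\R)$. This lattice meets the open cone that corresponds to the inequalities $\beta>1$, $\beta\in\Pi\setminus\Theta$. We obtain an element $\gamma\in T(K)\cap\Gamma$ of infinite order with $\Theta(\gamma)=\Theta$.

In case (a), let $\delta\in\Delta$ be a conjugate of a positive power of $\gamma$.

In case (b), let $\delta\in\Delta$ be a semi-simple element of infinite order that is weakly commensurable to $\gamma$. No nontrivial character of $T$ takes a root of unity as its value at $\gamma$. So we may replace $\delta$ by a power and assume that it lies in $T'(K)$, for a maximal $K$-torus $T'$.

The Isogeny Theorem (\cite{PR}, Theorem 4.2) provides a $K$-isogeny $\pi\colon T'\to T$ carrying a positive power of $\delta$ to a positive power of $\gamma$. Since $G$ is not of type $B_2$, $G_2$ or $F_4$, it also asserts that a rational multiple of $\pi^*$ maps the root system of $T$ onto that of $T'$. Hence $\delta$ generates a Zariski-dense subgroup of $T'$, and $\Theta(\delta)$ is the image of $\Theta$ under a symmetry of the Dynkin diagram.

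In type $D_{2n}$ this image is $\Theta$. In the other types, the only possible nontrivial symmetry is the opposition involution, which takes $\Theta(\delta)$ to $\Theta(\delta^{-1})$. So one of $\delta^{\pm1}$ has the required properties.
\end{proof}

Choose such an element for each basic subset. Among the finitely generated subgroups of $\Delta$ containing these elements, let $\Delta_0$ be one whose Zariski-closure has the largest dimension. The identity component of this closure is nontrivial and is normalized by $\Delta$. So $\Delta_0$ is Zariski-dense. Let $\Lambda$ be a minimal nonempty closed $\Delta_0$-invariant subset of $\mathcal F=G(\R)/B(\R)$. It is Zariski-dense in $G/B$. We will show that $\Lambda=\mathcal F$.

Fix a basic subset $\Theta$, with standard parabolic subgroup $P_\Theta$ and element $\delta$. After conjugating $\Delta_0$ and replacing $\delta$ by a power, we have $\delta=ak$ as in $(*)$, with $k$ in a compact connected subgroup of $L_\Theta(\R)$. The fiber
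$$
Y=P_\Theta(\R)/B(\R)\simeq(\mathbb{RP}^1)^\Theta
$$
of the projection $\mathcal F\to G(\R)/P_\Theta(\R)$ is fixed pointwise by $a$.

The element $k$ acts on each factor of $Y$ as a rotation, whose multiplier is the value at $\delta$ of a root of $L_\Theta$. These values are multiplicatively independent, because $\delta$ generates a Zariski-dense subgroup of a maximal torus. By Kronecker's theorem, $\delta$ acts minimally on $Y$.

Since $\Lambda$ is Zariski-dense, it contains a point $x$ of the open cell opposite to $B$. The sequence $a^nx$ converges to a point of $Y$, so the accumulation points of $\delta^nx=k^na^nx$ lie in $Y$. Hence $\Lambda$ meets $Y$, and therefore contains $Y$.

The union of all the fibers of $\mathcal F\to G(\R)/P_\Theta(\R)$ that lie in $\Lambda$ is thus nonempty. It is also closed and $\Delta_0$-invariant, so it equals $\Lambda$. This means that the preimage of $\Lambda$ in $G(\R)$ is right invariant under $P_\Theta(\R)$. As $\Theta$ runs through the basic subsets, these groups generate $G(\R)$. Therefore $\Lambda=\mathcal F$. \hfill$\Box$

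\vskip3mm

\noindent {\bf Remark 6.2.} The subgroups constructed for Theorem B do not act minimally on the Furstenberg boundary. By case (a) of Theorem D, applied in the adjoint group, they miss all conjugates of all positive powers of some semi-simple element. So weak commensurability in Theorem B does not come from matching conjugacy classes, and the use of dual tori is essential to the construction.

\section{Length-commensurable locally symmetric spaces}\label{S:G}

Let $\fX$ be the symmetric space of a real semi-simple algebraic group, with the metric given by the Killing form. A complex group is regarded as a real one by restriction of scalars. For a torsion-free discrete subgroup $\Gamma$, put $\fX_\Gamma=\fX/\Gamma$.

\begin{thm}\label{T:geo}
Let $\Gamma$ be a torsion-free lattice as in Theorem A, with $F=\R$ or $\C$, or as in Theorem C. Then the locally symmetric space $\fX_\Gamma$ is length-commensurable to one of its infinite-sheeted covers.
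\end{thm}

\begin{proof}
For a semi-simple element $\gamma$, define $\lambda(\gamma)\geqslant0$ by
$$
\lambda(\gamma)^2=\sum_\mu(\log|\mu(\gamma)|)^2,
$$
where $\mu$ runs over the roots of a maximal torus containing $\gamma$. By (\cite{PR}, Proposition 8.2), for any torsion-free discrete group $\Gamma'$, the set $\Q\cdot L(\fX_{\Gamma'})$ consists of the rational multiples of the numbers $\lambda(\gamma)$, with $\gamma\in\Gamma'$ semi-simple.

The function $\lambda$ is invariant under conjugation, and in the setting of Theorem C also under permutations of the factors. It satisfies $\lambda(\gamma^n)=n\lambda(\gamma)$ for $n\geqslant1$. So the subgroup $\Delta\subset\Gamma$ constructed in the proof of Theorem A or C satisfies
$$
\Q\cdot L(\fX_\Delta)=\Q\cdot L(\fX_\Gamma).
$$
Since $\Delta$ has infinite index in $\Gamma$, the cover $\fX_\Delta\to\fX_\Gamma$ has infinitely many sheets.
\end{proof}

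\end{document}
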